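# Optimal gravitational wave classification with logarithmically many network parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convolutional neural networks (CNNs) are an alternative to matched filtering for gravitational-wave detection. Genetic algorithms (GAs) have made them smaller by a constant factor and more accurate, but with no clear gain at fixed false alarm probability and no indication of the distance to the optimum. We determine the order of the optimal network size for closed-form waveform models in Gaussian noise. For $N$ data samples, we construct an ordinary dilated ReLU network with $O(\log(N/\varepsilon))$ trainable parameters. Its detection probability is within $\varepsilon$ of the best possible at every false alarm probability, and so is its accuracy. Known constructions with a sensitivity guarantee need a number of parameters polynomial in $N$. We show that the order $\log N$ cannot be improved and that networks of fixed depth need polynomial size. We also give a GA fitness score that controls the whole ROC curve and is computed from $O(\varepsilon^{-2}\log(N/\varepsilon))$ noisy signals, with no background. The results are asymptotic theorems, and we report no experiments.

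## 1 Introduction

Ground-based detectors have now observed hundreds of compact binary mergers. Most were found by matched filtering, which correlates the data with a large bank of templates [1]. In Gaussian noise, the most powerful test for a given source population averages the likelihood ratio over that population [2].

Deep filtering [3] replaces the bank with a CNN, which raises the question of how to choose the architecture. Deighan, Field, Capano and Khanna [4] used a GA whose fitness rewards accuracy and penalizes the number of trainable parameters. Starting from the network of Ref. [3], they removed 78% of the parameters and raised the accuracy by 11%. They noted that the distance of such networks from the optimum is unknown. They also found no clear gain at fixed false alarm probability (FAP), and left open the design of a fitness score that controls it.

Later work identified long signals as a main difficulty for CNNs [5]. Recent searches reach sensitivities comparable to matched filtering, empirically, by feeding the network heterodyned data [6] or short-time Fourier transforms [7]. The closest theoretical work is that of Yan et al. [8], who build networks that reproduce any given bank by storing each template as a row of weights. Template optimization [9] lowers the evaluation cost, but still stores a dense sample of the signal manifold. The fast factorized filters of Ref. [10] store one short filter per template. In these constructions the storage grows at least linearly with the bank, and hence polynomially with the signal duration.

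In this paper we solve the size optimization problem up to a constant factor. We will show that a nearly optimal classifier needs only a constant multiple of the parameters that a CNN needs merely to read its input. The network stores no templates. Its layers compute them, with different positions of a zero-padded array handling different templates through the same few weights.

Section 2 sets up the detection problem and Sec. 3 develops the building blocks. Section 4 proves the upper and lower bounds, and Sec. 5 treats the fitness score. Section 6 compares the resulting network with earlier ones.

## 2 Preliminaries

### 2.1 Gravitational-wave signal model

We work with $N=2^n\ge2$ whitened samples and write $F$ for the unitary discrete Fourier transform. The waveform is $h(\theta)\in\mathbb R^N$, with $\theta$ uniform on $[0,1]^D$. Other priors enter through their quantile functions. The signal $h_\tau(\theta)$ is the waveform shifted cyclically by $\tau$ samples. Here $\tau$ is independent of $\theta$ and uniform on $\{0,\dots,T-1\}$, where $T\le N$ is a power of two.

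A *formula* is a list of $G$ steps whose inputs are $\theta$ and an integer $0\le j<N$. Each step is a constant or applies one of
$$x\pm y,\quad xy,\quad \max(x,y),\quad e^x,\quad \ln x,\quad \cos x,\quad \sin x,\quad \arctan x$$
to earlier values. The formula has *range* $Z\ge N$ if, for every input, all values have magnitude at most $Z$ and all arguments of $\ln$ are at least $1/Z$.

We call the model *closed-form* if a formula outputs either $h_j(\theta)$, or the real and imaginary parts of $H_j(\theta)$ with $h=\operatorname{Re}F^\dagger H$. Let $\rho\ge1$ bound the norm of the output vector, and hence the signal-to-noise ratio (SNR). We always take $\rho\le2Z^2$. Unless stated otherwise, implied constants depend only on $G$ and $D$.

The main example is a stationary-phase inspiral at any fixed post-Newtonian order,
$$H=\frac{A(\theta)f^{-7/6}}{\sqrt{S_n(f)}}\exp\Big[i\sum_l\big(\psi_l(\theta)+\psi_l'(\theta)\ln f\big)f^{(l-5)/3}\Big].$$
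We use an analytic fit for the noise spectrum $S_n$, clamp $f$ to the sensitive band, and multiply by a piecewise-linear window. If the signals are lengthened by lowering the masses, then $G$ stays fixed and $Z=N^{O(1)}$. Spline-based surrogates with a continuous taper are also formulas, although $G$ then counts their coefficients.

Perturbing the arguments of a step by at most $\delta\le1/(2Z)$ changes its value by at most $4Z\delta$. Errors of size $\delta$ made at every step therefore accumulate to at most
$$(4Z)^G\delta,\tag{1}$$
provided that this is at most $1/(2Z)$. Likewise, each output is $(4Z)^G$-Lipschitz in $\theta$ in the maximum norm.

A *grid* cuts each side of $[0,1]^D$ into a power-of-two number of equal parts, giving $V=2^v$ boxes. Let $\hat\theta$ be the center of the box containing $\theta$, and put $\kappa=\mathbb E\|h(\theta)-h(\hat\theta)\|$. By the Lipschitz bound, there is a grid with
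$$\kappa\le\varepsilon,\qquad \log V=O(\log(Z/\varepsilon)).\tag{2}$$

### 2.2 Signal detection problem setup

Under the noise hypothesis the data $s$ are standard Gaussian. Under the signal hypothesis $h_\tau(\theta)$ is added. Subscripts $0$ and $1$ refer to the two hypotheses. The likelihood ratio is
$$\Lambda(s)=\mathbb E_{\theta,\tau}\exp\big(\langle h_\tau(\theta),s\rangle-\tfrac12\|h(\theta)\|^2\big).$$

We use two standard facts. The $L^1$ distance between unit Gaussians with means $h$ and $h'$ is at most $\sqrt{2/\pi}\,\|h-h'\|$. Also, $P_0(\|s\|>\sqrt N+x)\le e^{-x^2/2}$ for $x\ge0$.

### 2.3 Signal detection diagnostics

A network outputs a logit $R(s)$, so that $P_{\tt signal}=1/(1+e^{-R})$. Let $\beta_R(\alpha)$ be the detection probability obtained by thresholding $R$ at FAP $\alpha$, with ties randomized. Let $J(R)$ be the balanced accuracy at the threshold $P_{\tt signal}=1/2$. Their maxima over all classifiers, $\beta^*(\alpha)$ and $J^*$, are attained by $R=\ln\Lambda$. Define
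$$\mathcal L(R)=\sup_{0<\alpha<1}\big[\beta^*(\alpha)-\beta_R(\alpha)\big],\qquad d(R)=\mathbb E_0|\Lambda-e^R|.$$

**Lemma 1.** *$\mathcal L(R)\le d(R)$ and $J^*-J(R)\le d(R)/2$.*

*Proof.* Let $\varphi^*$ and $\varphi$ be the size-$\alpha$ tests based on $\Lambda$ and $R$. The Neyman–Pearson lemma gives $\mathbb E_0[(\varphi^*-\varphi)e^R]\le0$. Hence
$$\beta^*-\beta_R=\mathbb E_0[(\varphi^*-\varphi)\Lambda]\le\mathbb E_0[(\varphi^*-\varphi)(\Lambda-e^R)]\le d(R).$$
The accuracy of a test $\varphi$ is $\frac12+\frac12\mathbb E_0[\varphi(\Lambda-1)]$. Wherever the tests $\Lambda\ge1$ and $e^R\ge1$ disagree, we have $|\Lambda-1|\le|\Lambda-e^R|$. This gives the second claim. ∎

## 3 Deep models for time series classification

### 3.1 Classifier network and its hyperparameters

We use the layer types of Ref. [4], with no limit on the depth or on the hyperparameter ranges. A *CNN* is a chain of weighted layers, each of which is dense or is a Conv1D layer with any kernel size, stride and dilation. Each may be followed by a pointwise activation and one pooling of size at most 4. Zero padding, cropping and flattening are allowed, and the output is a single unit. The size $W$ counts all weights and biases, including those equal to zero.

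Our networks first pad the data with zeros to length $2^Q$. They then apply length-preserving Conv1D layers with kernel size 3, stride 1 and activation $\sigma(x)=\max(x,0)$. A final linear layer is read at position 0.

### 3.2 Convolutional layers as instructions

Call a position $0\le p<2^Q$ an *address*, and a real function of the address a *register*. A *program* is a list of instructions of three kinds, each executed at all addresses at once.

- **Pointwise:** set a register to an affine combination of registers, or to $\sigma$ of one.
- **Read:** set a register to the $j$th binary digit of the address.
- **Exchange:** set $x(p)=y(p\oplus2^j)$, where $\oplus\,2^j$ flips the $j$th digit.

This is the hypercube model of parallel computation [11]. Doubling dilations are familiar from WaveNet [12], and zero padding is known to reveal position to a CNN [13]. The next lemma combines these ideas at constant cost per instruction.

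**Lemma 2.** *Consider a program with $I$ instructions and $r$ registers, and a bound $Y\ge1$. There is a network with $O(I+Q)$ layers and $O(r)$ channels that reproduces the program exactly whenever all exchanged registers are bounded by $Y$. Pointwise instructions are executed exactly on every input. The weights are bounded by a constant times the larger of $Y$ and the program's constants.*

*Proof.* Store a register $x$ in two channels, $\sigma(x)$ and $\sigma(-x)$. A pointwise instruction then takes one layer, which also copies the other registers.

We next build a channel $w(p)$ that counts the ones in the binary expansion of $p$. A bias creates a channel $\mathbf 1$ equal to one on the array. Because of the zero padding, $\chi(p)=\sigma(\mathbf 1(p)-\mathbf 1(p-1))$ is the indicator of $p=0$. Start with $w=0$, and for $j=0,\dots,Q-1$ update simultaneously
$$\chi(p)\leftarrow\chi(p)+\chi(p-2^j),\qquad w(p)\leftarrow w(p)+w(p-2^j)+\chi(p-2^j).$$
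By induction, after step $j$ the channel $\chi$ is the indicator of $[0,2^{j+1})$, and $w$ is the digit count there and zero elsewhere.

Adding $2^j$ to $p$ raises the count by one if digit $j$ is zero. Otherwise the count does not rise, or the address leaves the array, where $w=0$. Digit $j$ is therefore
$$c(p)=1-\sigma\big(w(p+2^j)-w(p)\big),$$
which implements a read.

For $c\in\{0,1\}$ and $|y|\le Y$,
$$cy=\sigma\big(y-Y(1-c)\big)-\sigma\big(-y-Y(1-c)\big).\tag{3}$$
Since $y(p\oplus2^j)=c\,y(p-2^j)+(1-c)\,y(p+2^j)$, an exchange also takes $O(1)$ layers. ∎

Equation (3) lets a binary register decide whether a fixed affine map is applied to bounded registers. We call this a *controlled* operation. Repeating $x\leftarrow x+x(p\oplus2^j)$ over a set of address bits sums $x$ over those bits and leaves the result independent of them. Maxima are taken in the same way, since $\max(x,y)=x+\sigma(y-x)$.

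### 3.3 Elementary functions and Fourier transforms

**Lemma 3.** *Let $Y\ge2$ and $0<\delta<1$. Each of the following can be computed to within $\delta$ by $O(\log(Y/\delta))$ pointwise instructions, with $O(1)$ registers and constants of size $(Y/\delta)^{O(1)}$:*

- *$xy$, $\cos x$, $\sin x$ and $\arctan x$ for $|x|,|y|\le Y$;*
- *$e^x$ for $x\le\ln Y$;*
- *$\ln x$ for $1/Y\le x\le Y$.*

The proof, in Appendix A, combines CORDIC iterations [14], bit extraction [15] and the median device of Lu et al. [16]. The bound for products is due to Yarotsky [17]. Related constructions of elementary functions appear in Ref. [18].

For the next lemma, set aside $n+a$ address bits. A complex register *holds a vector* $x\in\mathbb C^N$ if $n$ designated bits give the index of $x$ and the register does not depend on the $a$ spare bits. The vector may depend on all remaining address bits.

**Lemma 4.** *Let $1\le a\le b$ be integers and $\eta=2\pi n2^{-b}$. A program with $O(nb/a+b)$ instructions and $O(1)$ registers replaces a bounded held vector $x$ by $\tilde Fx$, changing the designation of bits by a fixed permutation. The matrix $\tilde F$ is unitary, and $\|\tilde F-F\|\le\eta$. Each of its entries is the entry of $F$ times a phase factor within $\eta$ of one. The program's constants are polynomial in $2^b$ and the bound on $\|x\|$.*

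The proof, in Appendix B, is a Cooley–Tukey transform with phases truncated as in Coppersmith's approximate transform [19].

## 4 Hyperparameter optimization

### 4.1 A nearly optimal network

**Theorem 1.** *Take a closed-form model, a grid and $0<\varepsilon<1$. Put $b=\lceil\log_2(1000\,n\rho^2/\varepsilon)\rceil$ and choose an integer $1\le a\le b$. There is a CNN with $O(G+D)$ channels, layers of length $2^aNV$, and*
$$W=O\big(\log(ZV/\varepsilon)+nb/a\big)$$
*parameters, each of magnitude $(ZV/\varepsilon)^{O(1)}$, such that*
$$d(R)\le\kappa+\varepsilon,\qquad \mathbb E_0e^R\le1.$$
*In particular, some CNN with $W=O(\log(Z/\varepsilon))$ has $\mathcal L(R)\le\varepsilon$ and $J(R)\ge J^*-\varepsilon/2$.*

*Proof.* Put $\zeta=\varepsilon/5$ and $B=32(\rho+\sqrt N)/\varepsilon$. The choice of $b$ gives $\eta\le\zeta/(30\rho^2)$. Use $Q=n+a+v$ address bits. Until Step 5 we assume $\|s\|\le B$.

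*Step 1: data.* The data occupy the first $N$ addresses. Summing over the upper $a+v$ bits copies them to every block. Lemma 4 then gives $\tilde Fs$.

*Step 2: templates.* The top $v$ bits label a grid point. Both $\hat\theta$ and the index $j$ are affine functions of address bits. By Eq. (1) and Lemma 3 with $Y=2Z$, we can evaluate the formula with Euclidean error at most $\eta\rho$ in $O(\log(Z/\varepsilon))$ instructions.

If the formula gives $H$, apply the complex conjugate of $\tilde F$ and take the real part. In either case, then apply $\tilde F$. Choose the initial designation of bits so that the result is aligned with $\tilde Fs$. Each transform is unitary and adds at most $\eta\rho$ to the error. We obtain a vector $y$ with
$$\|y-Fh(\hat\theta)\|\le3\eta\rho.$$

*Step 3: log-likelihoods.* Form the products $\bar y_k(\tilde Fs)_k$ and $|y_k|^2$. Apply $\sqrt N$ times the conjugate of $\tilde F$ to the former, and sum the latter over $k$. With exact products this yields
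$$\ell_{\hat\theta,\tau}=\operatorname{Re}\sum_kE_{\tau k}\,\bar y_k(\tilde Fs)_k-\tfrac12\|y\|^2,$$
where $|E_{\tau k}|=1$ and $|E_{\tau k}-e^{2\pi ik\tau/N}|\le\eta$.

The first term is exactly $\langle\tilde h,s\rangle$ for the data-independent template
$$\tilde h=\tilde h_{\hat\theta,\tau}=\operatorname{Re}\,\tilde F^\dagger\big(\bar E_{\tau k}\,y_k\big)_k .$$
Replacing $y$, $E$ and $\tilde F$ in turn by their exact values gives
$$\|\tilde h-h_\tau(\hat\theta)\|\le3\eta\rho+\eta\rho+\eta\rho=5\eta\rho.\tag{4}$$
Thus $\|y\|$ and $\|\tilde h\|$ differ by at most $8\eta\rho$, and their sum is at most $3\rho$. It follows that
$$\tfrac12\big|\|y\|^2-\|\tilde h\|^2\big|\le12\eta\rho^2\le0.4\,\zeta.$$
Computing each real product to within $\zeta/(40N)$ adds at most $0.1\,\zeta$. The computed $\ell$ is therefore within $\zeta/2$ of $\langle\tilde h,s\rangle-\frac12\|\tilde h\|^2$.

*Step 4: marginalization.* Let $K=VT$ and
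$$\tilde\Lambda(s)=\frac1K\sum_{\hat\theta}\sum_{\tau<T}\exp\big(\langle\tilde h,s\rangle-\tfrac12\|\tilde h\|^2\big).$$
Take the maximum $\mu$ of $\ell$ over the grid bits and the $\log_2T$ lowest digits of $\tau$. Compute $e^{\ell-\mu}$ to within $\zeta/(16K)$, and sum over the same bits. The exact sum lies in $[1,K]$, and the computed one differs from it by at most $\zeta/16$. Take the logarithm to within $\zeta/4$, and add $\mu-\ln K$. At address 0 the result $R_1$ satisfies $|R_1-\ln\tilde\Lambda|\le\zeta$.

The output is
$$R=\min(R_1,2\rho B)-2\zeta.$$
Since $\|\tilde h\|\le2\rho$, we have $\ln\tilde\Lambda\le2\rho B$ on the ball. Hence
$$e^{-3\zeta}\tilde\Lambda\le e^R\le e^{-\zeta}\tilde\Lambda\qquad(\|s\|\le B).\tag{5}$$

The program has $O(\log(ZV/\varepsilon)+nb/a)$ instructions and $O(G+D)$ registers. On the ball, all exchanged registers are bounded by $(ZV/\varepsilon)^{O(1)}$. Lemma 2 gives a network of the stated size that satisfies Eq. (5), and $R\le2\rho B$ holds for every input.

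*Step 5: the remaining inputs.* Because $B-\sqrt N-2\rho\ge B/2$, the event $\|s\|>B$ has probability at most $e^{-B^2/8}$ under any unit Gaussian whose mean has norm at most $2\rho$. Also $2\rho B\le B^2/16$. The integrals of both $e^R$ and $\tilde\Lambda$ over this event, with respect to $P_0$, are therefore at most
$$e^{-B^2/16}\le16/B^2\le\zeta/2.$$
With Eq. (5), this gives $\mathbb E_0e^R\le e^{-\zeta}+\zeta/2\le1$ and $\mathbb E_0|\tilde\Lambda-e^R|\le4\zeta$.

Finally, pair each signal $h_\tau(\theta)$ with $\tilde h_{\hat\theta,\tau}$. Equation (4) and the Gaussian $L^1$ bound give
$$\mathbb E_0|\Lambda-\tilde\Lambda|\le\kappa+5\eta\rho\le\kappa+\zeta.$$
Hence $d(R)\le\kappa+5\zeta=\kappa+\varepsilon$.

For the last claim, take $a=b$, use $\varepsilon/2$ here and in Eq. (2), and apply Lemma 1. ∎

The hyperparameter $a$ trades size against evaluation cost. Suppose that $Z$ and $V$ are polynomial in $N$, that $\rho$ is polylogarithmic, and that $\varepsilon$ is fixed. Then $b=O(\log\log N)$.

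- With $a=b$, the size is $O(\log N)$ and an evaluation takes $NV\operatorname{polylog}N$ operations.
- With $a=1$, the size is $O(\log N\log\log N)$ and an evaluation takes $O(NV\log N\log\log N)$ operations. This is within a factor $O(\log\log N)$ of standard FFT matched filtering on the same grid.

### 4.2 No network is much smaller

**Theorem 2.** *Suppose that thresholding a CNN gives a detection probability exceeding its FAP by $\Delta>0$. Put $X=2\pi T\Delta^2/\rho^2$. Let $L$ be the number of weighted layers, counted up to and including the first dense layer if there is one. Then*
$$W\ge\log_4X\qquad\text{and}\qquad W\ge\tfrac L4X^{1/L}.$$

*Proof.* Let the $i$th weighted layer have $W_i$ parameters. After pooling, each of its units depends on at most $4W_i$ units of the previous layer. All units of a dense layer together depend on at most $W_i$. The output therefore depends only on a fixed set $\mathcal I$ of samples, with
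$$|\mathcal I|\le\prod_{i\le L}4W_i\le\min\big\{4^W,(4W/L)^L\big\}.$$

Averaging over $\tau$, the signal has mean energy at most $\rho^2/T$ in each sample. By the Gaussian $L^1$ bound and Jensen's inequality, the total variation distance between the hypotheses restricted to $\mathcal I$ is at most $\rho\sqrt{|\mathcal I|/(2\pi T)}$. This must be at least $\Delta$, so $|\mathcal I|\ge X$. ∎

**Corollary.** *Fix $G$, $D$, $c>0$ and $0<\varepsilon<\Delta$. Consider closed-form models with $N\to\infty$, $Z=N^{O(1)}$, $T/\rho^2\ge N^c$ and $J^*\ge\frac12+\Delta$. The smallest CNN with $\mathcal L(R)\le\varepsilon$ has $\Theta(\log N)$ parameters.*

*Proof.* Theorem 1 gives the upper bound. Since $\sup_\alpha[\beta^*(\alpha)-\alpha]=2J^*-1\ge2\Delta$, any network with $\mathcal L\le\varepsilon$ meets the hypothesis of Theorem 2. ∎

These assumptions hold for the inspirals of Sec. 2.1 when $T\propto N$ and all SNRs are of order $\sqrt{\log N}$, with a large enough constant. Indeed, a polynomial-size bank then comes within distance one of every signal, and a union bound on its noise outputs gives $J^*\to1$.

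## 5 Optimization with genetic algorithms

Theorem 1 assumes that the model is known. We now let a GA select the network from $m$ independent noisy signals $s_1,\dots,s_m$, whose source parameters are not given.

### 5.1 Genomes

Fix $N$, $G$ and $D$. A *genome* $g$ is a string of $|g|$ bits in a prefix-free code. It lists a formula of at most $G$ steps, with dyadic constants written in self-delimiting binary. It then lists in unary the integers $\log_2Z\ge n$ and $\log_2(1/\varepsilon)$, and the grid exponents. We discard strings whose formula violates its range at a grid point.

Theorem 1, with $\rho=2Z^2$ and $a=b$, turns a genome into a network $R_g$. The genome thus sets both the architecture and the weights. The unary fields ensure that $W(g)=O(|g|)$. The bound $\mathbb E_0e^{R_g}\le1$ holds for every genome, because its proof uses the formula only at grid points. By Markov's inequality, every candidate has FAP at most $\alpha$ at the threshold $\ln(1/\alpha)$.

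### 5.2 Fitness evaluation

As in Ref. [4], the score has a performance term and a size term:
$$S(g)=\frac1m\sum_{i=1}^mR_g(s_i)-\frac{2|g|}m.\tag{6}$$
The proof of part (i) below is the minimum description length argument of Barron and Cover [20]. It applies because the networks are normalized.

**Theorem 3.** *Let $0<\gamma<1/2$ and $\bar S=\frac1m\big[\sum_i\ln\Lambda(s_i)+2\ln(1/\gamma)\big]$.*

*(i) For any signal population, with probability at least $1-\gamma$, all genomes satisfy*
$$\tfrac14d(R_g)^2+\frac{|g|}{2m}\le\bar S-S(g).$$

*(ii) Suppose that the population is closed-form with at most $G$ steps and range $Z$, and put $\lambda=\log(Zm/\gamma)$. There is a genome $g^*$ of length $O(\lambda)$ such that, with probability at least $1-2\gamma$, every $g$ with $S(g)\ge S(g^*)$ has*
$$W(g)=O(\lambda),\qquad \mathcal L(R_g)=O\big(\sqrt{\lambda/m}\big).$$

*(iii) Take any elitist GA that adds one independent random genome per generation, equal to $g$ with probability at least $2^{-|g|}$. It reaches the score $S(g^*)$ within $(Zm/\gamma)^{O(1)}$ generations in expectation.*

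*Proof.* (i) Let $A_g=\mathbb E_1\sqrt{e^{R_g}/\Lambda}=\mathbb E_0\sqrt{\Lambda e^{R_g}}$. By Markov's inequality and Kraft's inequality $\sum_g2^{-|g|}\le1$, with probability at least $1-\gamma$ all genomes obey
$$\prod_i\sqrt{e^{R_g(s_i)}/\Lambda(s_i)}\le A_g^m\,2^{|g|}/\gamma.$$
Taking logarithms gives
$$-2\ln A_g+(2-2\ln2)\,|g|/m\le\bar S-S(g).$$
The Cauchy–Schwarz inequality and $\mathbb E_0e^{R_g}\le1$ give
$$d(R_g)^2\le(2-2A_g)(2+2A_g)\le-8\ln A_g.$$
The claim follows because $2-2\ln2>1/2$.

(ii) Round the constants of the true formula to $O(\lambda)$ bits. By Eq. (1), the rounded formula can be made to have range $2Z$ and to change each waveform by at most $\gamma/(6m^2)$. Choose $\kappa$ and $\varepsilon$ at most this large as well. Theorem 1 and Eq. (2) give a genome $g^*$ of length $O(\lambda)$ with $d(R_{g^*})\le\gamma/(2m^2)$.

On the event $R_{g^*}<\ln\Lambda-1/m$ we have $\Lambda-e^{R_{g^*}}\ge\Lambda/(2m)$. This event thus has $P_1$-probability at most $2m\,d(R_{g^*})\le\gamma/m$. With probability at least $1-\gamma$ no example falls in it, and then
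$$\bar S-S(g^*)\le\frac{1+2|g^*|+2\ln(1/\gamma)}m=O(\lambda/m).$$
Part (i) and Lemma 1 give both bounds.

(iii) The genome $g^*$ is proposed after at most $2^{|g^*|}$ generations in expectation, and elitism never lowers the best score. ∎

Part (i) holds for all genomes at once, so the GA may reuse the same examples in every generation. Each gain in fitness tightens a bound on the ROC loss at every FAP. For fixed $\gamma$, part (ii) shows that $m=O(\varepsilon^{-2}\log(Z/\varepsilon))$ examples suffice for loss $\varepsilon$. By contrast, measuring a candidate's FAP by counting false alarms takes of order $1/\alpha$ noise examples. The threshold $\ln(1/\alpha)$ is conservative, so the final network still needs one calibration to run at exactly the chosen FAP.

## 6 Comparing seed and optimized architectures

Counting weights from Fig. 1 and Table 2 of Ref. [4] gives 152,114 parameters for the seed network and 40,300 for the tabulated GA network. The ratio reproduces the reported size fitness of $0.735067$. Both networks flatten their last feature map, so at fixed hyperparameters their sizes grow linearly with the window length.

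| Classifier | Trainable parameters | Proven sensitivity |
|---|---|---|
| Seed network [3, 4] | $64N+21{,}042$ | none |
| GA-optimized network [4] | about $17.8N+3{,}820$ | none |
| Matched-filter network [8] | $N$ per template | equals the given bank |
| Theorem 1, with $Z=N^{O(1)}$ | $O(\log(N/\varepsilon))$ | within $\varepsilon$ of optimal at every FAP |

A longer search at the same depth cannot close this gap. Ref. [4] allows at most five convolutional layers, so $L\le6$. By Theorem 2, any fixed advantage over guessing then requires $W=\Omega((T/\rho^2)^{1/6})$.

The fitness used in Ref. [4] is $0.975J+0.025(1-W/W_{\rm seed})$. No network scores more than $0.975J^*+0.025$. Theorem 1 with $\varepsilon=1/N$ comes within $O(\log N/N)$ of this value, so it solves that optimization problem asymptotically.

## 7 Discussion & Conclusion

For closed-form waveform models in Gaussian noise, our findings are the following.

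- (i) A CNN with $O(\log(N/\varepsilon))$ parameters is within $\varepsilon$ of the optimal accuracy and of the entire optimal ROC curve. To our knowledge, this is the first such guarantee for a CNN whose size is less than polynomial in the signal duration.
- (ii) The order $\log N$ is optimal, and fixed depth forces polynomial size. Depth, which Ref. [4] held fixed, must grow to reach the optimum.
- (iii) The score in Eq. (6) controls both size and sensitivity at every FAP, without background data.

The results have definite limits. We have not optimized the constants, and we do not claim fewer than 40,300 parameters on the $N=2048$ benchmark of Ref. [4], whose surrogate model has large $G$. The gain is in parameters and training examples, and there is no gain in speed. Our grid covers amplitude and phase as well as masses, and is much finer than a production bank. The bound on the number of generations is that of random search over short genomes. We assume exact arithmetic, and the lower bound does not cover parameter-free global pooling.

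It remains open whether gradient descent can find networks of this size, and whether they can be made robust to glitches at a similar cost.

## Appendix A: Proof of Lemma 3

For the exponential, first replace $x$ by $\max(x,\ln(\delta/2))$, which costs an error of at most $\delta/2$. Put $u=\ln x$ for the logarithm, $u=\arctan x$ for the arctangent, and $u=x$ otherwise. Let $u_0$ be the lower end of the range of $u$, and let $U$ be the length of that range plus one. Choose $\nu=O(\log(Y/\delta))$ so that $\omega=U2^{-\nu}\le\delta/(2Y)$.

Assume first that $u$ is at least $\omega/8$ from the lattice $u_0+\omega\mathbb Z$. We find its digits by bisection, starting from $r=u-u_0$. For $i=1,\dots,\nu$, put $\xi=r-U2^{-i}$. If $\xi>0$, set $c_i=1$ and replace $r$ by $\xi$. Otherwise set $c_i=0$.

The remainder $r$ is stored in the following form.

| Case | Stored quantity | Test value $z$ |
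|---|---|---|
| $u=x$ | $r$ | $\xi$ |
| $u=\ln x$ | $e^r$ | $e^\xi-1$ |
| $u=\arctan x$ | $\sqrt{1+x^2}\,e^{ir}$ | $\sqrt{1+x^2}\,\sin\xi$ |

In each case the initial stored quantity is affine in $x$. Subtracting a constant from $r$ acts affinely on it, and $z$ is an affine function of it. We have $\omega/8\le|\xi|\le U/2$, and $U/2<2.1$ for the arctangent. Hence $z$ has the sign of $\xi$ and $|z|\ge\omega/24$. This gives exactly
$$c_i=\sigma\big(12z/\omega+\tfrac12\big)-\sigma\big(12z/\omega-\tfrac12\big).$$

The number $\hat u=u_0+\sum_ic_iU2^{-i}$ satisfies $0\le u-\hat u<\omega$. As each digit is found, let it control an addition, a scaling or a rotation of an output register. This produces $\hat u$, $y\hat u$, $e^{\hat u}$ or $e^{i\hat u}$ with $O(1)$ instructions per digit. The error is at most $Y\omega\le\delta/2$. All constants are $(Y/\delta)^{O(1)}$, since $U=O(\log(Y/\delta))$ for the exponential and the logarithm.

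For general $u$, run the procedure three times, with origins $u_0$, $u_0-\omega/3$ and $u_0-2\omega/3$. The three lattices are $\omega/3$ apart, so $u$ is within $\omega/8$ of at most one. At least two outputs are therefore accurate, and so is the median of the three. The median takes $O(1)$ instructions. ∎

## Appendix B: Proof of Lemma 4

Consider a transform of length $2^\nu$, and put $a'=\min(a,\nu)$. Write the input index as $j=2^{\nu-a'}t+j'$ and the output index as $k=f+2^{a'}k'$, with $0\le t,f<2^{a'}$. With $u=j/2^\nu$,
$$e^{-2\pi ijk/2^\nu}=e^{-2\pi ifu}\,e^{-2\pi ij'k'/2^{\nu-a'}}.$$
The transform thus consists of the unitary stage
$$x'(f,j')=2^{-a'/2}\sum_te^{-2\pi ifu}\,x(t,j'),$$
followed by transforms of length $2^{\nu-a'}$ in $j'$. Starting from $\nu=n$, there are $\lceil n/a\rceil$ stages.

In each stage, replace $u$ by its truncation $\tilde u$ to $a'+b$ binary places. The difference $u-\tilde u$ is less than $2^{-a'-b}$ and depends only on $j'$. The modified stage is therefore the exact one followed by the diagonal phases $e^{2\pi if(u-\tilde u)}$, whose angles are less than $2\pi2^{-b}$.

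The product $\tilde F$ of the modified stages is unitary, and the errors of at most $n$ stages add to give $\|\tilde F-F\|\le\eta$. Each input reaches each output along exactly one path. The phase errors along that path total at most $\eta$, which proves the claim about the entries.

To implement a stage, designate $a'$ spare bits as the digits of $f$, and proceed as follows.

1. Form $\tilde u$ from at most $a'+b$ address bits, and $f\tilde u$ by $a'$ controlled additions.
2. The number $f\tilde u$ is a multiple of $2^{-a'-b}$ below $2^{a'}$. After adding $2^{-a'-b-1}$, the bisection of Appendix A finds its $2a'+b$ digits exactly. Let each digit control a fixed rotation of $x$. This multiplies $x$ by $e^{-2\pi if\tilde u}$.
3. Sum over the bits of $t$ and rescale by $2^{-a'/2}$. The result does not depend on those bits, so they become spare.

Since $a'\le b$, a stage takes $O(b)$ instructions. The total is $O(nb/a+b)$. ∎
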